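# Two more bits for continuous-variable dense coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous-variable dense coding with $n$ photons per transmitted mode is credited with the capacity $\ln(1+n+n^2)$. We show that the same kind of entangled beams and the same receiver, one beam splitter and two homodyne detectors, support the rate $g(n)+2\,\mathrm{arsinh}\sqrt n-1$, where $g(n)$ is the capacity without entanglement. This is two bits more per mode at large $n$. It also lowers the photon number needed to beat every unassisted scheme from 1.884 to 0.272. We then prove that no shared state, encoding and non-adaptive Gaussian receiver can exceed this rate by more than $3/(4n)$. The capacity is therefore $\ln(4n^2)+O(1/n)$. We obtain matching bounds for finite squeezing and for added noise, and we give an explicit single-mode encoder that realizes part of the gain.

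## 1. Introduction

Entanglement shared in advance lets a physical carrier hold more information than it could alone. Bennett and Wiesner showed this for qubits [1], and the protocol has since been extended to many systems, as reviewed by Guo, Liu, Li and Guo [2]. Optical modes are attractive among these systems because their complete Bell measurement needs only a beam splitter and homodyne detection.

In the protocol of Ban [3] and of Braunstein and Kimble [4], Alice displaces her half of a two-mode squeezed vacuum and Bob performs this Bell measurement. With $n$ photons per transmitted mode, the optimized rate in nats is

$$C_{\rm BK}(n)=\ln(1+n+n^2).\tag{1}$$

Three other rates serve as benchmarks. Unassisted squeezed-state communication gives $\ln(1+2n)$, which Eq. (1) exceeds for $n>1$. The best unassisted scheme gives $g(n)=(n+1)\ln(n+1)-n\ln n$ [5], which Eq. (1) exceeds for $n>1.884$. With entanglement and an unrestricted receiver, the capacity is $2g(n)$ [6], about 2.885 bits above Eq. (1) at large $n$.

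The protocol has been demonstrated [7] and analysed for imperfect devices [8], general Gaussian resources [9] and photon-subtracted resources [10]. All of these works encode by displacement. Equation (1) is the capacity quoted in Ref. [2], and it remains the ideal benchmark in recent work [11]. We know of no higher rate for this receiver under the photon-number constraint.

Here we show that, at large $n$, two of the missing 2.885 bits can be recovered by changing the encoding and allowing more squeezing. We also show that the remaining 0.885 bits are out of reach of every non-adaptive Gaussian receiver. The idea is to treat Bob's beam as an interference that Alice can steer. This is the coding method of Gel'fand and Pinsker and of Costa [12]. Its quantum versions are due to Dupuis [13] and to Anshu, Hayashi and Warsi [14], and Pereg [15] applied it to classical interference on a bosonic channel. Our contributions are its use in dense coding, the resulting rates, and the matching converse.

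## 2. Basics of continuous-variable dense coding

**2.1 The protocol**

Let $\psi_x$ be the two-mode squeezed vacuum with $x=\sinh^2r$ photons per mode, and let $\tau_x$ be its thermal marginal. Put

$$J(x)=(\sqrt x+\sqrt{x+1})^2=e^{2r},\qquad 4x\le J(x)\le4x+2 .$$

The Bell measurement on modes $a,b$ measures the normal operator $z=a-b^\dagger$. On $\psi_x$ its outcome is $\mathcal{CN}(0,1/J(x))$, where $\mathcal{CN}(0,s)$ denotes a circular complex Gaussian with mean square $s$.

A code of length $N$ starts from a shared state. For each message, Alice applies a quantum channel to her share and sends its $N$ output modes $A$. Their photon number, averaged over modes and messages, is at most $n$. Each mode suffers an independent random displacement $\mathcal{CN}(0,\nu)$ with $0\le\nu\le1$, so $\nu=0$ is the ideal case. For the Bell measurement, a detector efficiency $\eta\ge1/2$ is equivalent to $\nu=(1-\eta)/\eta$.

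A *Gaussian receiver* measures a fixed finite set of commuting linear combinations of the quadratures of $A$ and of Bob's modes, and then decodes classically. This covers all multimode Gaussian unitaries followed by homodyne or heterodyne detection. Ancillas are part of the shared state and may be non-Gaussian. The measured quadratures may not depend on earlier outcomes.

We study two capacities, each the supremum of rates achievable with vanishing average error.

- $C_\nu(n)$ allows any shared state and any Gaussian receiver.
- $C(n,m)$ has $\nu=0$ and uses the Bell measurement on $N$ pairs $A_jB_j$. The shared state is arbitrary, except that Bob's modes have at most $m$ photons on average.

**2.2 The capacities**

**Theorem 1.** For $n>0$, $0\le\nu\le1$ and $J=J(n)$,

$$g(n)-1+\ln\frac{J}{1+\nu J}\;\le\;C_\nu(n)\;\le\;\ln(n+1)+\ln\frac{1+J}{1+\nu J}.\tag{2}$$

The two bounds differ by at most $3/(4n)$. The lower bound is approached with two-mode squeezed vacua and the Bell measurement. In particular,

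$$\ln(4n^2)\le g(n)+2\,\mathrm{arsinh}\sqrt n-1\le C_0(n)\le\ln[(n+1)(4n+3)].\tag{3}$$

**Theorem 2.** For $n,m>0$, define

$$x_*=\tfrac23\Big(n+m-\sqrt{n^2-nm+m^2}\Big),\qquad \Phi(n,m)=\frac{x_*(4nm-x_*^2)}{m}.$$

Then

$$\ln\Phi(n,m)\le C(n,m)\le\ln\Phi(n,m)+\frac{5}{2\min(n,m)}.\tag{4}$$

The lower bound is achievable with the shared state $\psi_m^{\otimes N}$.

The squeezing that is optimal for Eq. (1) has $m\simeq n/2$. There $\Phi=8n^2/(3\sqrt3)$, so changing the encoder alone gains 0.62 bits at large $n$. At $m=n$ we have $\Phi=64n^2/27$, and $\Phi\to4n^2$ as $m\to\infty$.

## 3. Dense coding by steering

**3.1 The block encoder**

Alice cannot displace Bob's beam. However, a thermal beam is a mixture of displaced, colder thermal beams, and she can choose which such mixture her operation steers it into. She does this so that every displacement in the mixture points to her message. Bob's displacement then adds to the signal without costing photons in the channel.

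**Proposition 3.** Let $0<x\le\min(n,m)$ and $S=(\sqrt{n-x}+\sqrt{m-x})^2$. With the shared state $\psi_m^{\otimes N}$ and the Bell measurement, every rate below

$$R_\nu(n,m,x)=\ln\Big(1+\frac{S}{1/J(x)+\nu}\Big)-g(m)+g(x)\tag{5}$$

is achievable.

Equation (5) is an instance of the Gel'fand–Pinsker rate, proved for finite-dimensional quantum systems in Ref. [14]. We follow the same covering and Uhlmann steps, but give a direct proof that handles infinite dimension and the photon constraint.

*Proof.* For $u\in\mathbb C^N$, let $\psi_u$ be $\psi_x^{\otimes N}$ displaced by $\sqrt{n-x}\,u$ on $A$ and by $-\sqrt{m-x}\,\bar u$ on $B$. The Bell outcome on $\psi_u$ is $\sqrt S\,u$ plus independent $\mathcal{CN}(0,1/J(x)+\nu)$ noise in each mode. If the entries of $u$ are independent $\mathcal{CN}(0,1)$ variables, the average marginals are $\tau_n^{\otimes N}$ on $A$ and $\tau_m^{\otimes N}$ on $B$.

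Fix $\delta>0$ and $0<R<R_\nu-\delta$. Draw independent words $u(k,l)$ from this distribution, with

$$k\le K=\lceil e^{NR}\rceil,\qquad l\le L=\lceil e^{N(g(m)-g(x)+\delta)}\rceil .$$

Suppose Bob holds $\psi_{u(k,l)}$ with $(k,l)$ uniform. The total rate is below the first term of Eq. (5). By Shannon's random coding theorem for the Gaussian channel, he recovers $(k,l)$ with vanishing expected error. It remains to show that Alice can prepare $\omega_k=L^{-1}\sum_l\psi_{u(k,l)}$.

*Covering.* Let $\sigma_u$ be the $B$ marginal of $\psi_u$, which is a displaced copy of $\tau_x^{\otimes N}$. Fix a small $\epsilon>0$. Let $\Pi$ project onto total photon number at most $N(m+\epsilon)$. Its rank is at most $e^{Ng(m+\epsilon)}$, because thermal states maximize entropy at given energy.

Let $\Pi_u$ be the projector onto total photon number at least $N(x-\epsilon)$, displaced in the same way as $\sigma_u$. With $\theta=\ln(1+1/x)$, the eigenvalue of $\tau_x^{\otimes N}$ at photon number $j$ is $(x+1)^{-N}e^{-\theta j}$. Hence $\tilde\sigma_u=\Pi\,\Pi_u\sigma_u\Pi_u\Pi$ satisfies

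$$\operatorname{Tr}\tilde\sigma_u^2\le e^{-N(g(x)-\theta\epsilon)} .$$

By the law of large numbers, $\operatorname{Tr}\Pi_u\sigma_u\to1$ and $\operatorname{Tr}\Pi\,\tau_m^{\otimes N}\to1$. The gentle measurement lemma then gives $\delta_N:=\mathbb E\|\sigma_u-\tilde\sigma_u\|_1\to0$. On the range of $\Pi$ we use $\|X\|_1\le\sqrt{\operatorname{rank}\Pi}\,\|X\|_2$. Independence of the words gives

$$\mathbb E\Big\|\frac1L\sum_l\sigma_{u(k,l)}-\tau_m^{\otimes N}\Big\|_1\le2\delta_N+\Big(\frac{e^{N(g(m+\epsilon)-g(x)+\theta\epsilon)}}{L}\Big)^{1/2}.\tag{6}$$

This tends to zero when $\epsilon$ is small enough compared with $\delta$.

*Steering.* The vector $L^{-1/2}\sum_l|l\rangle_E|\psi_{u(k,l)}\rangle_{AB}$ purifies the mixture in Eq. (6), and the shared state purifies $\tau_m^{\otimes N}$. By Uhlmann's theorem, an isometry on Alice's side maps the second purification to the first, with vanishing expected trace distance. Alice applies this isometry and discards $E$. The result is $\omega_k$ up to a vanishing error.

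*Energy.* Alice finally measures whether $A$ contains more than $N(n+\epsilon)$ photons, and sends the vacuum if it does. Averaged over the codebook, the $A$ marginal of $\omega_k$ is $\tau_n^{\otimes N}$. This event therefore has vanishing probability, and the measurement causes a vanishing disturbance.

All errors vanish in expectation, so good codebooks exist. To meet the constraint exactly, run the construction with $(n-\epsilon,x-\epsilon)$ in place of $(n,x)$ and use continuity of Eq. (5). ∎

For $m<n$, the choice $x=m$ is the displacement protocol. At $\nu=0$ and $m=n^2/(1+2n)$ it gives Eq. (1). Now take $x=m-Q$ with $Q$ small. Then $S$ increases by $2\sqrt{(n-m)Q}+O(Q)$, while $J(x)$ and $g(x)$ change by $O(Q)$. So **the displacement protocol is strictly improved for every $0<m<n$ and every $\nu$, with the same shared state and receiver.**

*Lower bound of Theorem 1.* Set $x=n$ and let $m\to\infty$. Since $g(m)=1+\ln m+o(1)$, Eq. (5) tends to the left side of Eq. (2). The first inequality in Eq. (3) follows from $g(n)\ge1+\ln n$ and $J(n)\ge4n$.

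*Lower bound of Theorem 2.* For $|c|<\sqrt{nm}$, let

$$\varphi_{n,m}(c)=\frac{4(nm-c^2)^2}{m(n+m-2c)} .$$

Its derivative has the sign of $3c^2-2(n+m)c+nm$. The smaller root of this quadratic is $c_*=x_*/2$, which lies in $(0,\min(n,m)]$. The larger root is at least $\sqrt{nm}$. At the smaller root, $nm-c_*^2=x_*(n+m-2c_*)$. Therefore

$$\max_c\varphi_{n,m}(c)=\varphi_{n,m}(c_*)=\Phi(n,m).\tag{7}$$

Now put $c(x)=x-\sqrt{(n-x)(m-x)}$. As $x$ runs from $0$ to $\min(n,m)$, this runs continuously from $-\sqrt{nm}$ to $\min(n,m)$. Expansion gives $n+m-2c(x)=S$ and $nm-c(x)^2=xS$, so $\varphi_{n,m}(c(x))=4x^2S/m$. Using $J(x)\ge4x$ and

$$g(m)-g(x)=\int_x^m\ln(1+1/t)\,dt\le\ln(m/x),$$

we obtain $R_0(n,m,x)\ge\ln\varphi_{n,m}(c(x))$. Choosing $x$ with $c(x)=c_*$, which means $x=x_*$, proves the bound.

**3.2 A single-mode encoder**

The block encoder acts jointly on many modes. Part of its gain is available from an explicit operation on one mode at a time. The construction combines Tomlinson–Harashima modulo precoding [16] with a measurement of the kind familiar from grid states [17].

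**Proposition 4.** For $\nu=0$ and $n\ge2$, the rate $\ln[1.38\,(n+0.4)^2]$, which exceeds Eq. (1), is achievable with sufficiently squeezed vacua, the Bell measurement and an encoder acting on each mode separately.

*Proof.* Write $a=(q+ip)/\sqrt2$, and let $D_y$ displace $(q,p)$ by $y\in\mathbb R^2$. For $\ell>0$, let $f(t)=\ell^{-1/2}\cos(\pi t/2\ell)$ on $|t|\le\ell$, and $f=0$ elsewhere. Then

$$\sum_{j\in\mathbb Z}f(t-j\ell)^2=\frac1\ell,\qquad \int f'^2=\frac{\pi^2}{4\ell^2},\qquad v:=\int t^2f^2=\Big(\frac13-\frac2{\pi^2}\Big)\ell^2 .$$

Let $T=\ell f(p)f(q)$, so that $\|T\|_2^2=\ell^2/2\pi$. To send the letter $s\in[0,\ell)^2$, Alice applies the channel with Kraus operators $TD_y^\dagger$, for $y\in s+\ell\mathbb Z^2$. The first identity above shows that this channel is trace preserving. Bob records $(q_A-q_B,\,p_A+p_B)$ modulo $\ell$.

Let $|X\rangle\!\rangle$ be the vector with wave function $\langle q_A|X|q_B\rangle$, so that $\psi_m=|\sqrt{\tau_m}\rangle\!\rangle$. Put $\tau^y=D_y^\dagger\tau_mD_y$. Branch $y$ of the channel produces $|T\sqrt{\tau^y}D_y^\dagger\rangle\!\rangle$, and the last factor shifts the Bell outcome by $-y$. Modulo $\ell$, Bob thus sees $-s$ plus the Bell outcome of the state

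$$\omega_s=\sum_{y\in s+\ell\mathbb Z^2}|T\sqrt{\tau^y}\rangle\!\rangle\langle\!\langle T\sqrt{\tau^y}| .$$

We claim that $\omega_s$ converges to the normalized vector $|T\rangle\!\rangle$ as $m\to\infty$. The state $\varrho=T^\dagger T/\|T\|_2^2$ has zero mean and a finite photon number $n_\varrho$. With $\theta=\ln(1+1/m)$, Jensen's inequality bounds the fidelity as

$$\|T\|_2^2\sum_y\big(\operatorname{Tr}\varrho\sqrt{\tau^y}\big)^2\ge\frac{\ell^2}{2\pi}\sum_ye^{\operatorname{Tr}\varrho\ln\tau^y}=\frac{\ell^2}{2\pi(m+1)}\sum_ye^{-\theta(n_\varrho+|y|^2/2)} .$$

The right side is a Riemann sum that tends to 1, uniformly in $s$.

The wave function of $|T\rangle\!\rangle$ is proportional to $\hat f(q_A-q_B)f(q_B)$. Both Bell quadratures therefore have variance $\pi^2/4\ell^2$. Reduction modulo $\ell$ cannot increase differential entropy. For uniform $s$, the limiting mutual information is thus at least

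$$\ln\ell^2-\ln\Big(2\pi e\frac{\pi^2}{4\ell^2}\Big)=\ln\frac{2\ell^4}{e\pi^3}>\ln(1.389\,v^2).$$

By lower semicontinuity, large finite $m$ approaches this value.

Since $\int\tau^y\,dy=2\pi I$, the average transmitted state is $TT^\dagger/\|T\|_2^2$ for every $m$. Its quadrature variances are $v+\pi^2/4\ell^2$ and $v$, so its photon number is $v+\pi^2/8\ell^2-1/2$. For $v=n+0.4\ge2.4$ we have $\pi^2/8\ell^2<0.162/v<0.1$, and the photon number is below $n$. The classical coding theorem with an input cost completes the proof. ∎

## 4. Limits of Gaussian receivers

The converse compares the Bell measurement with a noisy version of itself. With one unit of added noise, the Bell measurement can be simulated by separate heterodyne measurements, and its information is at most $\ln(n+1)$. The photon constraint then limits how much information that noise can have removed.

**4.1 The cost of adding noise**

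Consider a finite-energy state on $N$ pairs of modes. Let $Y_0$ be the vector of Bell outcomes. Let $Y_s=Y_0+W$, where $W$ is independent of $Y_0$ and has independent $\mathcal{CN}(0,s)$ entries. For a real $\kappa$, put $d_j=a_j-\kappa z_j$ and

$$F=\Bigg(\sqrt{\frac1N\sum_j\langle d_j^\dagger d_j\rangle}+\sqrt{\frac1N\sum_j\langle d_jd_j^\dagger\rangle}\Bigg)^2 .\tag{8}$$

We write $h$ for differential entropy.

**Lemma 5.** For $0<s\le1$,

$$h(Y_1)-h(Y_s)\le N\ln\frac{1+F}{1+sF}.$$

The proof bounds a Fisher information by an oscillator energy, in the spirit of inequalities for magnetic Schrödinger operators [18]. It then uses the Stam–Blachman argument [19].

*Proof.* In the representation where the $z_j$ act by multiplication, $a_j=\bar\partial_j+z_j/2$ with $\bar\partial_j=\partial/\partial\bar z_j$. Hence $[d_j,f(z)]=\bar\partial_jf$. For smooth, compactly supported $f=(f_1,\dots,f_N)$, the Cauchy–Schwarz inequality gives

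$$\Big|\mathbb E\sum_j\bar\partial_jf_j(Y_0)\Big|\le\sum_j\big(|\langle d_jf_j\rangle|+|\langle f_jd_j\rangle|\big)\le\sqrt{NF}\,\big(\mathbb E|f(Y_0)|^2\big)^{1/2}.$$

By the Riesz representation theorem, there is a function $\xi(Y_0)$ with $\mathbb E|\xi|^2\le NF$ such that

$$\mathbb E\sum_j\bar\partial_jf_j(Y_0)=\mathbb E\sum_j\xi_jf_j(Y_0).$$

Gaussian integration by parts gives the same identity for $W$, with $W/s$ in place of $\xi$. Consequently, for every real $\lambda$, the density $p_s$ of $Y_s$ satisfies

$$-\bar\partial\ln p_s(Y_s)=\mathbb E\big[\lambda\xi+(1-\lambda)W/s\,\big|\,Y_s\big].$$

Conditional expectation contracts the $L^2$ norm, and $W$ is centred and independent of $\xi$. De Bruijn's identity [19] therefore gives

$$\frac{d}{ds}h(Y_s)=\int\frac{|\bar\partial p_s|^2}{p_s}\le N\Big(\lambda^2F+\frac{(1-\lambda)^2}{s}\Big)=\frac{NF}{1+sF},$$

where we chose $\lambda=1/(1+sF)$. Integrating from $s$ to 1 proves the lemma. ∎

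**4.2 The Bell measurement**

Let a finite random message $M$ label finite-energy states on $AB$ that all have the same marginal on $B$. Let $\alpha$ and $\beta$ be the outcomes of heterodyning $A$ and $B$. For real $\gamma$ and $\kappa$, evaluate

$$V=\frac1N\,\mathbb E|\alpha-\gamma\bar\beta|^2$$

and $F$ of Eq. (8) in the average state.

**Lemma 6.** For $0\le\nu\le1$,

$$\frac1NI(M;Y_\nu)\le\ln V+\ln\frac{1+F}{1+\nu F}.\tag{9}$$

*Proof.* Each heterodyne measurement adds half a unit of noise to the Wigner distribution. So, given $M$, the vector $\alpha-\bar\beta$ has the law of $Y_1$. Also, $\beta$ is independent of $M$. Hence

$$I(M;Y_1)\le I(M;\alpha|\beta)\le h(\alpha-\gamma\bar\beta)-h(\alpha|\beta,M).$$

The first entropy is at most $N\ln(\pi eV)$. Lieb's theorem on the Wehrl entropy [20] states that the heterodyne outcome of any $N$-mode state has entropy at least $N\ln(\pi e)$. Applied to the state of $A$ conditioned on $(\beta,M)$, it yields $I(M;Y_1)\le N\ln V$.

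For $0<\nu\le1$ we have $h(Y_\nu)\le h(Y_1)$, so

$$I(M;Y_\nu)-I(M;Y_1)\le h(Y_1|M)-h(Y_\nu|M).$$

Apply Lemma 5 to each message. The quantity $F$ is concave in the state, and $\ln[(1+F)/(1+\nu F)]$ is increasing and concave in $F$. Averaging over messages therefore gives Eq. (9). The case $\nu=0$ follows from lower semicontinuity of mutual information under weak convergence. ∎

*Upper bound of Theorem 2.* Put $\mu=\min(n,m)$, $t=1+1/\mu$, $n'=tn\ge n+1$ and $m'=tm\ge m+1$. In the average state, let $c=N^{-1}\sum_j\operatorname{Re}\langle a_jb_j\rangle$. Then $|c|\le\sqrt{n(m+1)}<\sqrt{n'm'}$. Using $d_j=(1-\kappa)a_j+\kappa b_j^\dagger$ and $(\sqrt X+\sqrt Y)^2\le2(X+Y)$, we find

$$V\le n'-2\gamma c+\gamma^2m',\qquad F\le4\big[(1-\kappa)^2n'+2\kappa(1-\kappa)c+\kappa^2m'\big].$$

Minimizing over $\gamma$ and $\kappa$ gives

$$V\le\frac{n'm'-c^2}{m'}\le tn,\qquad F\le\frac{4(n'm'-c^2)}{n'+m'-2c}.$$

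By Eq. (7) and homogeneity, $VF\le\varphi_{n',m'}(c)\le t^2\Phi(n,m)$. Moreover, $\Phi(n,m)\ge\varphi_{n,m}(0)\ge2n\mu$. Thus

$$V(1+F)\le\Phi(n,m)\Big(1+\frac1\mu\Big)\Big(1+\frac3{2\mu}\Big).$$

Alice's encoding leaves Bob's marginal unchanged, so Lemma 6 applies with $\nu=0$. Fano's inequality then gives Eq. (4). ∎

**4.3 General Gaussian receivers**

*Upper bound of Theorem 1.* Fix a code and a Gaussian receiver. Its outcome is $O=\Lambda\zeta_A+\Lambda_0\zeta_{B_0}$, where $B_0$ denotes Bob's modes, $\zeta$ denotes a vector of quadratures, and $\Lambda,\Lambda_0$ are real matrices.

We simulate this receiver by teleportation. Give Bob $N$ additional pairs $BB'$, each in the state $\psi_y$. He performs the Bell measurement on $AB$, obtaining $Y_\nu$. He performs his original measurement with $B'$ in place of $A$, obtaining $Z$. Now

$$b_j'+z_j=a_j+(b_j'-b_j^\dagger),$$

and the last term is independent $\mathcal{CN}(0,1/J(y))$ noise. A linear combination of $Z$ and $Y_\nu$ therefore converges in distribution to $O$ as $y\to\infty$, for each message. By lower semicontinuity, it suffices to bound $I(M;Y_\nu,Z)$ uniformly in $y$.

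Mutual information is a supremum over finite quantizations, so we may assume that $Z$ takes finitely many values. The state of $BB'B_0$ does not depend on the message. Hence $Z$ is independent of $M$, and so is the state of $B$ conditioned on $Z$. The conditional states on $AB$ have finite energy.

Let $n_Z$ be the conditional photon number per mode of $A$ before the noise, so that $\mathbb En_Z\le n$. Apply Lemma 6 for each value of $Z$, with $\gamma=\kappa=0$. Then $V=n_Z+1$ and $F=J(n_Z)$, and

$$\frac1NI(M;Y_\nu,Z)\le\mathbb E\Big[\ln(n_Z+1)+\ln\frac{1+J(n_Z)}{1+\nu J(n_Z)}\Big].$$

The function $J$ is increasing and concave, and so is the expression in brackets. Jensen's and Fano's inequalities give the upper bound in Eq. (2). At $\nu=0$, the estimate $J\le4n+2$ gives the last inequality in Eq. (3).

Finally, the difference between the two sides of Eq. (2) is

$$1-n\ln(1+1/n)+\ln(1+1/J)\le\frac1{2n}+\frac1{4n}.\qquad∎$$

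## 5. Discussion and outlook

Table I evaluates the formulas for the ideal channel.

**Table I.** Rates in bits per transmitted mode at $\nu=0$. The new bounds are those of Eq. (2).

| $n$ | Unassisted, $g(n)$ | Eq. (1) | New achievable rate | New upper bound | Any receiver, $2g(n)$ |
|---|---|---|---|---|---|
| 1 | 2.00 | 1.58 | **3.10** | 3.77 | 4.00 |
| 2 | 2.75 | 2.81 | **4.62** | 5.03 | 5.51 |
| 5 | 3.90 | 4.95 | **6.91** | 7.11 | 7.80 |
| 10 | 4.83 | 6.79 | **8.78** | 8.88 | 9.67 |

By Eq. (3), dense coding with homodyne detection beats every unassisted scheme once $n>\sinh^2(1/2)\approx0.272$. For $n\le0.4$, one can run the $n=0.4$ code on a fraction of the modes and leave the rest empty, which gives $C_0(n)\ge2.57\,n$. Since $g(n)\ge\ln(1+2n)$, the squeezed-state rate is therefore exceeded at every $n>0$.

The gain does not require extreme squeezing. With $n=m=2$, which is about 10 dB, Eq. (5) at $x=4/3$ gives 3.88 bits, compared with 2.81 bits from Eq. (1). The gain is, however, sensitive to noise. For fixed $\nu>0$, Theorem 1 gives $C_\nu(n)=\ln(n/\nu)+O(1/n)$, and displacement encoding approaches the same value as $n\to\infty$. The full two bits require $\nu\ll1/n$.

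Three questions remain open. Our bounds meet only asymptotically, so the exact capacity at finite $n$ is undetermined. The converse does not cover receivers that choose later quadratures from earlier outcomes. Finally, the block encoder is a random code, while the explicit encoder of Section 3.2 is only shown to gain about 0.47 bits at large $n$. Multidimensional lattices are a natural candidate for closing the gap between the two.
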